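\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{propositionD}{Proposition D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Epi}{\mathrm{Epi}}
\newcommand{\cEpi}{\mathrm{cEpi}}
\newcommand{\pr}{\mathrm{pr}}

\title{Automatic continuity of epimorphisms onto discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

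\begin{document}

\begin{abstract}
We characterize the discrete groups $G$ onto which every epimorphism from a completely metrizable group, or from a \v Cech-complete group, is continuous. To an epimorphism one attaches a normal subgroup of $G$, its discontinuity group. We prove that a normal subgroup arises in this way if and only if every tower of equations over $G$ can be solved in it.

For locally compact domains we obtain an exact criterion for all countable groups whose locally finite subgroups are artinian. Here the only obstructions are finite normal subgroups and normal $\Q$-vector spaces satisfying a descending chain condition. A countable torsion-free soluble group shows that the two criteria differ.

\medskip
\noindent{\bf Key words.} \textit{Automatic continuity, locally compact groups, Polish groups, Higman-complete groups, locally free groups, cotorsion modules}

\medskip
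\noindent{\bf 2020 Mathematics Subject Classification.} Primary: 22A05, 22D05; Secondary: 20E05, 20F70
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbf C$ be a class of Hausdorff topological groups and let $G$ be a discrete group. We write $\Epi(\mathbf C,G)=\cEpi(\mathbf C,G)$ if every surjective abstract homomorphism from a group in $\mathbf C$ onto $G$ is continuous. We consider the class $\mathbf{LCG}$ of locally compact groups, the class $\mathbf{CMG}$ of completely metrizable groups, and the class $\mathbf{CCG}$ of \v Cech-complete groups, which contains the other two.

Dudley \cite{Dudley} proved that homomorphisms from locally compact or completely metrizable groups to free groups are continuous. Corson and Varghese \cite{CV} determined all targets with this property for $\mathbf{LCG}$: they are the torsion-free groups containing neither $\Q$ nor any $\Z_p$. For epimorphisms there can be no such list of forbidden subgroups, because every epimorphism from a locally compact group onto a non-trivial free product is continuous \cite{MN}. Keppeler, M\"oller and Varghese \cite{KMV} asked the following.

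\begin{quote}
\emph{Which discrete groups $G$ satisfy $\Epi(\mathbf{LCG},G)=\cEpi(\mathbf{LCG},G)$?}
\end{quote}

They showed that it is enough for $G$ to contain none of $\Q$, $\Z_p$ and $\Z(p^\infty)$, to have artinian torsion subgroups, and to have no non-trivial normal torsion subgroup. Other sufficient conditions concern graph products \cite{KV}, CAT$(0)$ groups \cite{MV}, acylindrically hyperbolic groups \cite{BC} and residually finite groups \cite{CCK}; see also \cite{CC}. Several of these apply to completely metrizable domains as well. Small quotients of compact and of Lie groups are treated in \cite{NS,Kramer}. Our aim is to find conditions that are also necessary.

The \emph{discontinuity group} of an epimorphism $\varphi\colon L\to G$ is the normal subgroup
\[
\Delta(\varphi)=\bigcap\{\varphi(U)\mid U\text{ is an identity neighbourhood in }L\}
\]
of $G$. It is trivial if and only if $\ker\varphi$ is closed.

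Let $D$ be a normal subgroup of $G$. We call a map $D^k\to D^l$ \emph{polynomial} if each of its coordinates has the form
\[
(x_1,\dots,x_k)\mapsto g_0x_{i_1}^{\pm1}g_1\cdots x_{i_m}^{\pm1}g_m\qquad\text{with } g_0,\dots,g_m\in G,\quad g_0\cdots g_m\in D.
\]
We say that $D$ is \emph{Higman-complete in $G$} if, for every sequence of polynomial maps $f_n\colon D^{k_{n+1}}\to D^{k_n}$, the equations
\[
x_n=f_n(x_{n+1})\qquad(n\in\N)
\]
have a simultaneous solution with $x_n\in D^{k_n}$. This is a relative version, in several variables, of a notion of Herfort and Hojka \cite{HH}. They proved that an abelian group has their property if and only if it is cotorsion.

Our main result holds for groups of every cardinality.

\begin{theoremA}
For a normal subgroup $D$ of a group $G$ the following are equivalent.
\begin{enumerate}
\item $D$ is Higman-complete in $G$.
\item $D$ is the discontinuity group of an epimorphism from a completely metrizable group onto $G$.
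\item $D$ is the discontinuity group of an epimorphism from a \v Cech-complete group onto $G$.
\end{enumerate}
If $G$ is countable, the group in (2) can be chosen to be Polish.
\end{theoremA}

For $D=G$, the theorem says that the groups which are Higman-complete in themselves are exactly the quotients of completely metrizable groups by dense normal subgroups. In general it settles the question above for the classes $\mathbf{CMG}$ and $\mathbf{CCG}$.

\begin{corollaryB}
Let $\mathbf C$ be $\mathbf{CMG}$ or $\mathbf{CCG}$ and let $G$ be any group. Then $\Epi(\mathbf C,G)=\cEpi(\mathbf C,G)$ if and only if
\begin{enumerate}[(i)]
\item no non-trivial normal subgroup is Higman-complete in $G$, and
\item $G$ has no non-discrete group topology which makes it a member of $\mathbf C$.
\end{enumerate}
Condition (ii) holds for every countable group.
\end{corollaryB}

For locally compact domains the answer is different. An abelian normal subgroup $A$ of $G$ is a $\Z G$-module. We say that it satisfies the \emph{chain condition} if, for every sequence of $k_n\times k_{n+1}$ matrices $r_n$ over $\Z G$, the chain
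\[
r_1A^{k_2}\supseteq r_1r_2A^{k_3}\supseteq r_1r_2r_3A^{k_4}\supseteq\cdots
\]
is eventually constant. A group is \emph{artinian} if it satisfies the minimal condition on subgroups.

\begin{theoremC}
Let $G$ be a countable group whose locally finite subgroups are artinian. Then $\Epi(\mathbf{LCG},G)=\cEpi(\mathbf{LCG},G)$ if and only if
\begin{enumerate}[(i)]
\item $G$ has no non-trivial finite normal subgroup, and
\item no non-trivial normal subgroup of $G$ is a $\Q$-vector space satisfying the chain condition.
\end{enumerate}
\end{theoremC}

This answers the question of \cite{KMV} for all countable groups with small torsion in the sense of that paper, and in particular for all countable torsion-free groups. No subgroup $\Q$ or $\Z(p^\infty)$ has to be excluded.

Theorem C does not extend to Polish domains, and Corollary B cannot be reduced to abelian normal subgroups.

\begin{propositionD}
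There is a countable torsion-free soluble group $G$ which is the image of a Polish group under a discontinuous homomorphism, although no non-trivial abelian normal subgroup is Higman-complete in $G$. This group satisfies $\Epi(\mathbf{LCG},G)=\cEpi(\mathbf{LCG},G)$.
\end{propositionD}

We do not settle the locally compact question for uncountable groups or for groups with non-artinian locally finite subgroups. For an arbitrary countable group we obtain two one-sided statements. A discontinuous epimorphism from a locally compact group forces a non-trivial Higman-complete normal subgroup, by Corollary B. Conversely, such a subgroup gives rise to a discontinuous epimorphism from a locally compact group whenever it is finite or abelian, by Proposition \ref{realize}.

\subsection*{Structure of the proofs}
The implication (3)$\Rightarrow$(1) of Theorem A is a limit argument of the kind used in \cite{Higman,Dudley,HH,Corson}. The work lies in the converse. We have to build one abstract homomorphism on an uncountable group, knowing only that certain countable systems of equations are solvable. Our model is the proof that cotorsion modules have no extensions by flat modules \cite{GT}, with locally free groups in the role of flat modules. In Section 3 we show that a locally free group can be built up by adjoining countably many elements at a time, in such a way that each step is governed by a tower of equations. In Section 4 we apply this to an inverse limit of free groups, a construction going back to Higman \cite{Higman}. Theorem C is proved in Section 5 using the work of Nikolov and Segal \cite{NS}. Section 6 contains examples and the proof of Proposition D.

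\section{Preliminaries}

\subsection{\v Cech-complete groups}
All topological groups are Hausdorff. We use the following facts from \cite[\S3.9]{Engelking}. A \v Cech-complete space is a Baire space. It has a sequence of open covers such that every ultrafilter containing a member of each cover converges. Closed subspaces and finite products of \v Cech-complete spaces are \v Cech-complete. In addition, the classes $\mathbf{CMG}$ and $\mathbf{CCG}$ are closed under quotients by closed normal subgroups \cite{Brown}.

Let $\varphi\colon L\to G$ be an epimorphism with kernel $N$. The coset $xN$ meets every identity neighbourhood if and only if $x\in\overline N$. Hence
\[
\Delta(\varphi)=\varphi(\overline N).
\]
If $L$ is \v Cech-complete and $G$ is countable, then $\overline N$ is open by Baire's theorem. In this case $\varphi$ is continuous if and only if $\Delta(\varphi)$ is trivial.

\subsection{Higman-complete subgroups}

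\begin{lemma}\label{necessary}
Let $\varphi\colon L\to G$ be an epimorphism with kernel $N$, where $L$ is \v Cech-complete. Let $P$ be a closed normal subgroup of $L$ in which $P\cap N$ is dense. Then $D=\varphi(P)$ is Higman-complete in $G$.
\end{lemma}

\begin{proof}
Let $f_n\colon D^{k_{n+1}}\to D^{k_n}$ be polynomial maps. In each coordinate of $f_n$, lift the coefficients to $L$ so that their product lies in $P$. This gives continuous maps $\tilde f_n\colon P^{k_{n+1}}\to P^{k_n}$ with $\varphi\circ\tilde f_n=f_n\circ\varphi$. Fix a sequence of open covers as above on each $P^{k_m}$.

We choose open identity neighbourhoods $V_n\subseteq P^{k_n}$ and maps $h_n$ inductively, starting with $V_1=P^{k_1}$. Given $V_n$, density provides $z_n\in(P\cap N)^{k_n}$ with $z_n\tilde f_n(1)\in V_n$. Put $h_n(y)=z_n\tilde f_n(y)$. Choose $V_{n+1}$ so small that $h_n(V_{n+1})\subseteq V_n$ and that, for all $j,m\le n$, the set $h_m\circ\dots\circ h_n(V_{n+1})$ lies in a member of the $j$-th cover of $P^{k_m}$.

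Fix a non-principal ultrafilter on $\N$. For each $m$, the points $h_m\circ\dots\circ h_n(1)$ converge along it, as $n$ varies, to some $y_m\in P^{k_m}$. By continuity $y_m=h_m(y_{m+1})$. Therefore $\varphi(y_m)=f_m(\varphi(y_{m+1}))$ for all $m$.
\end{proof}

\begin{lemma}\label{chain}
A countable abelian normal subgroup $A$ is Higman-complete in $G$ if and only if it satisfies the chain condition.
\end{lemma}

\begin{proof}
The polynomial maps between powers of $A$ are the maps $x\mapsto a+rx$, where $r$ is a matrix over $\Z G$. So $A$ is Higman-complete if and only if $\varprojlim^1(A^{k_n},r_n)=0$ for every sequence of matrices $r_n$. For a tower of countable groups, $\varprojlim^1$ vanishes if and only if the Mittag-Leffler condition holds \cite{Gray}.
\end{proof}

\subsection{Free factors}
Let $E_0\le E$ be finitely generated free groups. One calls $E$ an \emph{algebraic extension} of $E_0$ if no proper free factor of $E$ contains $E_0$, see \cite{MVW}. A \emph{derivation} from $E$ to a $\Z E$-module is a map $\delta$ with $\delta(gh)=\delta(g)+g\delta(h)$. We need three classical results.

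\begin{theorem}\label{free}
Let $F$ be a free group.
\begin{enumerate}
\item (Kurosh) If $A$ is a free factor of $F$ and $E\le F$, then $A\cap E$ is a free factor of $E$.
\item (Dyer--Scott \cite{DS}) The fixed subgroup of an automorphism of $F$ of finite order is a free factor of $F$.
\item (Relative Stallings Theorem \cite{Swarup}, see also \cite[Ch.~IV]{DD}) Suppose that $F$ is finitely generated and $E_0\le F$. If the restriction map $H^1(F,\Z F)\to H^1(E_0,\Z F)$ is not injective, then $E_0$ lies in a proper free factor of $F$.
\end{enumerate}
\end{theorem}

By (1), chains of free factors in a finitely generated free group are finite, and intersections of free factors are free factors. So a finitely generated subgroup $E_0$ lies in a smallest free factor, and this factor is an algebraic extension of $E_0$.

\begin{lemma}\label{derivation}
If $E$ is an algebraic extension of $E_0$, then a derivation from $E$ to a free $\Z E$-module which vanishes on $E_0$ is zero.
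\end{lemma}

\begin{proof}
We may assume that the module is $\Z E$ and that $E_0\neq1$. By Theorem \ref{free}(3) the derivation has the form $g\mapsto gv-v$. Then $v\in\Z E$ is fixed by the infinite group $E_0$, so $v=0$.
\end{proof}

\section{Locally free groups}

In this section $H$ is a locally free group, that is, all its finitely generated subgroups are free.

\begin{definition}
A subgroup $M\le H$ is a \emph{local free factor} if, for every finitely generated $E_0\le M$, all algebraic extensions of $E_0$ in $H$ lie in $M$.
\end{definition}

The union of a chain of local free factors is again a local free factor. The name is explained by the next lemma.

\begin{lemma}\label{split}
Let $M$ be a local free factor of $H$.
\begin{enumerate}
\item For every finitely generated $E\le H$, the group $E\cap M$ is a free factor of $E$.
\item For every finite $S\subseteq H$ we have $\langle M,S\rangle=M*F$ with $F$ free of finite rank.
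\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each finitely generated $E_0\le E\cap M$, the smallest free factor of $E$ containing $E_0$ lies in $M$. These free factors form a directed family with union $E\cap M$. The family has a largest member because chains of free factors are finite.

(2) Consider the groups $E=\langle A,S\rangle$ with $A\le M$ finitely generated, and write $E=(E\cap M)*F_E$. Choose $E$ such that $F=F_E$ has minimal rank. If $E'\supseteq E$ is another such group, then the natural map $(E'\cap M)*F\to E'$ is surjective. The rank of its domain is at most the rank of $E'$. Free groups of finite rank are Hopfian, so this map is an isomorphism. Now take the union over all $E'$.
\end{proof}

\begin{lemma}\label{countable}
A finitely generated subgroup $E_0\le H$ has only countably many algebraic extensions in $H$.
\end{lemma}

\begin{proof}
Suppose not. Then, for some $r$, there is an uncountable set $\mathcal E\subseteq H^r$ of tuples each of which generates an algebraic extension of $E_0$.

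Every finitely generated subgroup of $H$ embeds in $\mathrm{SL}_2(\Q)$. So $H$ embeds in $\mathrm{SL}_2$ over an ultrapower of $\Q$. The induced Zariski topology on $H^r$ is noetherian, and solution sets of equations with coefficients in $H$ are closed. Choose a closed set $Y$ which is minimal subject to $\mathcal E\cap Y$ being uncountable, and replace $\mathcal E$ by $\mathcal E\cap Y$. Now every equation holds either on all of $\mathcal E$ or on only countably many of its elements.

Consider words $w(x,y)$ in two $r$-tuples of variables, with coefficients in $E_0$. Call $w$ \emph{generic} if it is trivial on $\mathcal E\times\mathcal E$. For each of the countably many non-generic words $w$ choose $b_w\in\mathcal E$ such that $w(x,b_w)=1$ fails somewhere on $\mathcal E$. Each of these equations has countably many solutions in $\mathcal E$. So there is $e\in\mathcal E$ with $w(e,b_w)\ne1$ for all non-generic $w$. For the same reason there is then $e'\in\mathcal E$, different from $e$, with $w(e,e')\neq1$ for all non-generic $w$.

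Thus $w(e,e')=1$ if and only if $w$ is generic. Genericity is symmetric in $x$ and $y$. Hence the free group $\langle e,e'\rangle$ has an automorphism $\sigma$ of order two which fixes $E_0$ pointwise and interchanges $e$ and $e'$. By Theorem \ref{free}(1) and (2), $\mathrm{Fix}(\sigma)\cap\langle e\rangle$ is a free factor of $\langle e\rangle$. It contains $E_0$, so it equals $\langle e\rangle$. This gives $e=e'$, a contradiction.
\end{proof}

We need the same conclusion relative to a subgroup which may be uncountable. We obtain it by applying Lemma \ref{countable} to a double of $H$.

\begin{lemma}\label{relative}
Let $M$ be a local free factor of $H$ and let $h\in H$. There is a local free factor $M'$ which contains $h$ and is generated by $M$ and countably many further elements.
\end{lemma}

\begin{proof}
Let $\widehat H=H_1*_MH_2$ be the amalgam of two copies of $H$ along $M$. Subscripts denote the copies of elements and subgroups of $H$. By Lemma \ref{split}(2), every finite subset of $\widehat H$ lies in a subgroup of the form $M*F_1*F_2$. Hence $\widehat H$ is locally free.

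\textit{Step 1: Construction of $M'$.}
Let $B\le H$ be finitely generated. By Lemma \ref{countable} there is a countable subgroup $B^+\le H$ such that all algebraic extensions of $\langle B_1,B_2\rangle$ in $\widehat H$ lie in $\langle B_1^+,B_2^+\rangle$. Choose a countable subgroup $Q\le H$ which contains $h$ and contains $B^+$ for every finitely generated $B\le Q$. Put $M'=\langle M,Q\rangle$.

Let $E\le H$ be an algebraic extension of a finitely generated subgroup $E_0\le M'$. We must show that $E\le M'$. Choose finitely generated subgroups $A_0\le M$ and $B\le Q$ with $E_0\le\langle A_0,B\rangle$. Put
\[
C=\langle A_0,B,E\rangle,\qquad A=C\cap M,\qquad C'=C\cap M'.
\]
The group $A$ is a free factor of $C$. A free factor of $C$ containing $\langle A,B\rangle$ meets $E$ in a free factor containing $E_0$, and therefore contains $E$. So $C$ is an algebraic extension of $\langle A,B\rangle$. It suffices to prove that $C'=C$.

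\textit{Step 2: The double of $C$.}
By the normal form theorem for amalgams, $J=\langle C_1,C_2\rangle$ is the amalgam $C_1*_AC_2$, and
\[
J\cap\langle M_1',M_2'\rangle=\langle C_1',C_2'\rangle.
\]
Let $\widetilde B$ be the smallest free factor of $J$ containing $\langle B_1,B_2\rangle$. It is an algebraic extension of $\langle B_1,B_2\rangle$. By the choice of $Q$ we obtain $\widetilde B\le\langle C_1',C_2'\rangle$.

\textit{Step 3: Comparison of two derivations.}
Let $W$ be the kernel of the augmentation $\Z[C/A]\to\Z$. Write $C=A*F$. The Bass--Serre tree with vertex set $C/A$, whose edge orbits correspond to a basis of $F$, has trivial edge stabilizers. Its boundary map identifies $W$ with a free $\Z C$-module. Let $U\subseteq W$ be the kernel of $\Z[C/A]\to\Z[C/C']$. The derivation
\[
\partial\colon C\to W,\qquad\partial(c)=cA-A,
\]
vanishes on $A$. Moreover $\partial(c)\in U$ if and only if $c\in C'$.

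Let $J$ act on $W$ through the map $J\to C$ which identifies both copies with $C$. There is a derivation $J\to W$ which is $\partial$ on $C_1$ and zero on $C_2$. By Step 2 it maps $\widetilde B$ into $U$. Since $\widetilde B$ is a free factor of $J$, the restriction to $\widetilde B$ extends to a derivation $\delta\colon J\to U$. Define a derivation
\[
d\colon C\to U,\qquad d(c)=\delta(c_1)-\delta(c_2).
\]
It vanishes on $A$ and agrees with $\partial$ on $B$. So $\partial-d$ vanishes on $\langle A,B\rangle$, and $\partial=d$ by Lemma \ref{derivation}. Therefore $\partial(C)\subseteq U$, which means that $C'=C$.
\end{proof}

Transfinite induction now gives the result of this section.

\begin{theorem}\label{filtration}
Let $M$ be a local free factor of a locally free group $H$. There is a continuous well-ordered chain of local free factors $M_\alpha$, beginning with $M$ and ending with $H$, such that each $M_{\alpha+1}$ is generated by $M_\alpha$ and countably many elements. \qed
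\end{theorem}

\section{Proof of Theorem A}

\begin{proposition}\label{lifting}
Let $D$ be Higman-complete in $G$. Let $M$ be a local free factor of a locally free group $H$, and let $\overline\varphi\colon H\to G/D$ be a homomorphism. Then every homomorphism $M\to G$ which lifts $\overline\varphi|_M$ extends to a homomorphism $H\to G$ which lifts $\overline\varphi$.
\end{proposition}

\begin{proof}
By Theorem \ref{filtration} it suffices to extend a lift $\varphi$ from a local free factor $M$ to a group $\langle M,s_1,s_2,\dots\rangle$. By Lemma \ref{split}(2) we can write
\[
P_n=\langle M,s_1,\dots,s_n\rangle=M*F_n,
\]
where $F_n$ is free with basis $y_{n,1},\dots,y_{n,k_n}$. Choose $g_{n,i}\in G$ representing $\overline\varphi(y_{n,i})$.

The lifts of $\overline\varphi|_{P_n}$ which extend $\varphi$ correspond bijectively to the tuples $(x_i)\in D^{k_n}$, by way of $y_{n,i}\mapsto g_{n,i}x_i$. Each $y_{n,i}$ is a word in elements of $M$ and the $y_{n+1,j}$. Hence restriction from $P_{n+1}$ to $P_n$ corresponds to a polynomial map $f_n\colon D^{k_{n+1}}\to D^{k_n}$. A solution of the associated equations is a compatible sequence of lifts, and so defines a lift on $\bigcup_nP_n$.
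\end{proof}

\begin{proof}[{\bf Proof of Theorem A}]
The implication (2)$\Rightarrow$(3) is clear. The implication (3)$\Rightarrow$(1) is Lemma \ref{necessary} with $P=\overline{\ker\varphi}$. Assume (1).

\textit{Step 1: The topological group.}
Let $F_0$ be the free group on the set $G$. Put $F_n=F_{n-1}*\Phi_n$, where $\Phi_n$ is the free group on a copy of the set $D$. Let
\[
H=\varprojlim F_n
\]
be the inverse limit of these discrete groups along the retractions which kill $\Phi_n$. The group $H$ is completely metrizable, and it is Polish if $G$ is countable. The kernels $U_n$ of the projections $\pr_n\colon H\to F_n$ form a basis of identity neighbourhoods. We regard $M=\bigcup_nF_n$ as a subgroup of $H$ in the obvious way.

\textit{Step 2: $H$ is locally free and $M$ is a local free factor.}
Let $E\le H$ be finitely generated. The ranks of the free groups $\pr_m(E)$ are non-decreasing and bounded. By the Hopf property the surjections $\pr_{m+1}(E)\to\pr_m(E)$ are eventually isomorphisms. So $\pr_m$ is injective on $E$ for large $m$, and $E$ is free.

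Suppose that $E$ is an algebraic extension of some $E_0\le F_n$. For $m\geq n$, the group $\pr_m(E)\cap F_n$ is a free factor of $\pr_m(E)$ containing $E_0$. Hence $\pr_m(E)\le F_n$ for all large $m$. It follows that $E\le F_n$.

\textit{Step 3: The epimorphism.}
Define $\varphi\colon M\to G$ by sending each free generator to the element of $G$ or $D$ which it represents. This map lifts the restriction to $M$ of the composite $H\to F_0\to G\to G/D$. By Proposition \ref{lifting} it extends to a lift $\varphi\colon H\to G$ of this composite. The extension is surjective, and $\varphi(U_n)\subseteq D$ for every $n$. Since $\Phi_{n+1}\le U_n$, we have $\varphi(U_n)=D$. Thus $\Delta(\varphi)=D$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary B}]
If (i) fails, Theorem A provides a discontinuous epimorphism. If (ii) fails, the identity map is one. Suppose that both conditions hold, and let $\varphi\colon L\to G$ be an epimorphism with $L\in\mathbf C$. By Theorem A and (i), the kernel of $\varphi$ is closed. So $L/\ker\varphi$ belongs to $\mathbf C$, and it is discrete by (ii). Hence $\varphi$ is continuous. The last assertion follows from Baire's theorem.
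\end{proof}

\section{Locally compact groups}

\subsection{Constructing discontinuous epimorphisms}

\begin{proposition}\label{realize}
Let $G$ be countable and let $D$ be a normal subgroup which is finite, or abelian and Higman-complete in $G$. Then $D$ is the discontinuity group of an epimorphism from a locally compact group onto $G$.
\end{proposition}

\begin{proof}
Suppose that $D$ is finite. Let $L=D^{\N}\rtimes G$, where $G$ acts by conjugation in each coordinate and the compact group $D^\N$ is open. Put $\varphi(x,g)=(\lim x)g$, the limit being taken along a non-principal ultrafilter. Then $\varphi$ is an epimorphism with $\Delta(\varphi)=D$.

Now suppose that $D$ is abelian. Choose an epimorphism $\gamma\mapsto\overline\gamma$ from a countable free group $\Gamma$ onto $G$, and view $D$ as a module over $R=\Z\Gamma$. We use standard facts about flat modules and purity, for which we refer to \cite{GT}.

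\textit{Step 1: $\mathrm{Ext}^1_R(X,D)=0$ for every flat module $X$.}
A countable flat module is the direct limit of a sequence of modules $R^{k_n}$. For such a module the Ext group is $\varprojlim^1D^{k_n}$, which vanishes because $D$ is Higman-complete. Since $R$ is countable, every flat module is the union of a continuous chain of submodules with countable flat factors. The claim follows from Eklof's lemma.

\textit{Step 2: A compact flat module.}
The ring $R$ is coherent; see \cite[Thm.~19.1]{Waldhausen} for finite rank, and take a flat direct limit in general. Write $X^+=\mathrm{Hom}(X,\mathbb R/\Z)$. Let $P_0$ be the free $R$-module on the set $D$. Then $K_0=P_0^{++}$ is a compact group on which $\Gamma$ acts by continuous automorphisms, and $P_0$ is a pure submodule of $K_0$. Over a coherent ring, double character modules of flat modules are flat \cite{CS}, and so are products of flat modules. Hence the compact module $K=K_0^{\N}$ is flat. Its submodule $P=\bigoplus_{\N}P_0$ is pure, so $K/P$ is flat.

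\textit{Step 3: The epimorphism.}
By Step 1, the map $P\to D$ which is the natural surjection on each summand extends to a module homomorphism $\psi\colon K\to D$. Every identity neighbourhood in $K$ contains one of the summands, and is therefore mapped onto $D$. Put $L=K\rtimes\Gamma$, with $K$ open, and $\varphi(k,\gamma)=\psi(k)\overline\gamma$. Then $\varphi$ is an epimorphism with $\Delta(\varphi)=D$.
\end{proof}

\subsection{Countable quotients}
The two lemmas of this subsection are consequences of the work of Nikolov and Segal. We include the deductions because we need them in this exact form.

\begin{lemma}\label{connected}
Every countable abstract quotient of a connected locally compact group $L$ is abelian and divisible.
\end{lemma}

\begin{proof}
The group $L$ is generated by divisible elements \cite[1.2]{Kramer}, so it suffices to show that the quotient is abelian. For compact $L$ this is a theorem of Nikolov and Segal, see \cite[Thm.~4.5]{Kramer}.

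Let $Y$ be a connected Lie group with Lie algebra $\mathfrak y$, and let $N$ be a normal subgroup of countable index. Then $N$ is dense. By Yamabe's theorem the path component of the identity in $N$ is an analytic subgroup, say with Lie algebra $\mathfrak n$. It contains all commutators of elements of $N$ with elements of $Y$. Hence $\mathrm{Ad}(a)X-X\in\mathfrak n$ for all $a\in N$ and $X\in\mathfrak y$. By density this holds for all $a\in Y$. So $[\mathfrak y,\mathfrak y]\subseteq\mathfrak n$, and $Y/N$ is abelian.

In general there are a compact subgroup $K\le L$, a connected Lie group $Y$ and an open continuous homomorphism $\psi\colon Y\times K\to L$ which is the inclusion on $K$ \cite[Thm.~4.4]{Kramer}. For every open subgroup $U\le K$ we have $\psi(Y)U=L$, and hence $K=Z(K)U$. By compactness $K=Z(K)K^\circ$. So $L$ is generated by the pairwise commuting groups $\psi(Y)$, $Z(K)$ and $K^\circ$, and each of them has abelian image.
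\end{proof}

For profinite groups, generation is meant topologically. Let $E$ be a finitely generated profinite group. Let $E_0$ be the intersection of the open normal subgroups with almost simple quotient, where $E_0=E$ if there are none. We use the following results from \cite[\S1]{NS} and \cite[\S2]{NS2}.
\begin{enumerate}[(a)]
\item Subgroups of finite index in $E$ are open, and the derived group $E'$ is closed.
\item There is a closed normal subgroup $T\supseteq E_0$ such that $E/T$ is soluble and $T/E_0$ is a Cartesian product of non-abelian finite simple groups, each normal in $E/E_0$.
\item If a finite set $Y$ generates $E$ modulo $E'$ and modulo $E_0$, then finitely many conjugates of elements of $Y$ generate $E$ \cite[Thm.~1.5]{NS}.
\item If a finite set generates $E$, then its abstract normal closure contains $E'$ \cite[Thm.~1.6]{NS}.
\item A finitely generated Cartesian product of non-abelian finite simple groups has no countably infinite abstract quotient \cite[Thm.~1.10]{NS}.
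\end{enumerate}

\begin{lemma}\label{profinite}
If $N$ is a dense normal subgroup of countable index in a finitely generated profinite group $E$, then $E/N$ is abelian and divisible.
\end{lemma}

\begin{proof}
By (a) and density, $E/N$ has no proper subgroup of finite index. So it suffices to show that $E'\le N$. By (c) and (d) we only need a finite set $Y\subseteq N$ which generates $E$ modulo $E'$ and modulo $E_0$. Let $e_1,\dots,e_d$ generate $E$.

For real $0<\alpha<1$ put $z_\alpha=(\lfloor\alpha p\rfloor)_p\in\prod_p\Z_p$. For each $i$, two of the uncountably many powers $e_i^{z_\alpha}$ lie in the same coset of $N$. So $N$ contains a power $e_i^{z}$ such that $z$ is a unit in $\Z_p$ for almost all $p$. These $d$ elements generate $E/E'E^p$ for almost all $p$. By density, finitely many further elements of $N$ take care of the remaining primes. Thus some finite set $Y\subseteq N$ generates $E/E'$. Applying (c) to the soluble group $E/T$, we can enlarge $Y$ within $N$ so that it generates $E$ modulo $T$.

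Next we show that $T/E_0$ is finitely generated. Every finite simple group $S$ is generated by two elements, so $|\mathrm{Aut}(S)|\le|S|^2$. Distinct factors of $T/E_0$ isomorphic to $S$ give distinct continuous homomorphisms $E\to\mathrm{Aut}(S)$. So there are at most $|S|^{2d}$ such factors. The group $S$ has at least $|S|^{2d+2}$ generating $(2d+4)$-tuples, and these fall into at least $|S|^{2d}$ orbits under $\mathrm{Aut}(S)$. By P.~Hall's criterion for generating products of simple groups, $T/E_0$ is generated by $2d+4$ elements.

By (e) and (a), the image of $N\cap T$ in $T/E_0$ is open, and hence finitely generated. Add to $Y$ elements of $N\cap T$ which map to generators of this image. Then $Y$ generates an open subgroup of $E/E_0$. By density, finitely many further elements of $N$ make it generate $E/E_0$.
\end{proof}

\subsection{Proof of Theorem C}
If (i) or (ii) fails, then Lemma \ref{chain} and Proposition \ref{realize} give a discontinuous epimorphism.

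Conversely, suppose that (i) holds and that $\varphi\colon L\to G$ is a discontinuous epimorphism from a locally compact group. Put $N=\ker\varphi$. By Lemma \ref{chain} it suffices to find a non-trivial normal $\Q$-vector space which is Higman-complete in $G$. We first note:
\begin{enumerate}
\item[$(*)$] Every divisible abelian normal subgroup of $G$ is a $\Q$-vector space.
\end{enumerate}
Indeed, its elements of order dividing a prime $p$ form an artinian elementary abelian group. This group is finite and normal in $G$, so it is trivial.

\textit{Step 1: The identity component.}
The closure of $L^\circ\cap N$ is open in $L^\circ$ by Baire's theorem, so it equals $L^\circ$. By Lemmas \ref{necessary} and \ref{connected} and by $(*)$, the group $\varphi(L^\circ)$ is a Higman-complete $\Q$-vector space. If it is non-trivial, we are done. Otherwise we pass to $L/L^\circ$ and assume that $L$ is totally disconnected.

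The group $D=\Delta(\varphi)$ is non-trivial, and it is Higman-complete in $G$ by Lemma \ref{necessary}. By van Dantzig's theorem the open subgroup $\overline N$ contains a compact open subgroup $K$. We have $\overline N=KN$, so $\varphi(K)=D$.

\textit{Step 2: The structure of $D$.}
Let $E\le K$ be closed and finitely generated. The closure of $E\cap N$ is open in $E$, and hence finitely generated. By Lemma \ref{profinite} its image $A_E$ is a divisible abelian subgroup of finite index in $\varphi(E)$. So $A_E$ is the smallest subgroup of finite index in $\varphi(E)$. In particular it does not change when $E$ is replaced by an open subgroup.

The groups $A_E$ form a directed family. Their union $A$ is divisible abelian, and $D/A$ is locally finite. For $g\in L$, the group $gEg^{-1}\cap K$ is open in $gEg^{-1}$. It follows that $A$ is normal in $G$. By $(*)$ it is a $\Q$-vector space.

Write $D/A$ as the union of an ascending sequence of finite groups. Their first and second cohomology groups with coefficients in $A$ vanish. So we can choose complements to $A$ over these finite groups inductively, each containing the previous one. This gives $D=A\rtimes T$ with $T$ locally finite, and hence artinian. By the theorem of \v Sunkov and Kegel--Wehrfritz \cite[Thm.~5.8]{KW}, $T$ has a subgroup $T^\circ$ of finite index which is a product of finitely many Pr\"ufer groups. It is characteristic in $T\cong D/A$, so $AT^\circ$ is normal in $G$.

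\textit{Step 3: There are a non-trivial subspace $B\le A$, normal in $G$, and a polynomial map $\rho\colon D\to D$ with image in $B$ which acts on $B$ as multiplication by an integer $\lambda\ne0$.}

\textit{Case A: $T^\circ$ centralizes $A$.} Then $AT^\circ$ is divisible abelian, so $T^\circ=1$ by $(*)$. Thus $T$ is finite, and $A\neq1$ by (i). Take $B=A$ and $\rho(x)=x^{|T|}$.

\textit{Case B: $T^\circ$ does not centralize $A$.} Choose $n$ such that the finite group $T_0=\{t\in T^\circ\mid t^n=1\}$ acts non-trivially on $A$. The group $AT_0$ is normal in $G$. Hence so is the non-trivial subspace $B=[A,T_0]=[A,AT_0]$. The polynomial map
\[
\sigma(x)=\Big(\prod_{t\in T_0}txt^{-1}x^{-1}\Big)^{|T_0|},
\]
with the factors in any fixed order, sends $D$ into $A$. On $A$ it is the linear map $|T_0|\sum_{t\in T_0}(t-1)$. This map has image in $B$ and acts on $B$ as multiplication by $-|T_0|^2$. Take $\rho=\sigma\circ\sigma$.

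\textit{Step 4: $B$ is Higman-complete in $G$.}
Consider equations $x_n=b_n+r_nx_{n+1}$ over $B$. Applying $\rho$ in each coordinate, we obtain polynomial maps
\[
D^{k_{n+1}}\to B^{k_n}\subseteq D^{k_n},\qquad y\mapsto\lambda^{-n}b_n+r_n\rho(y).
\]
The corresponding equations have a solution $(y_n)$ in $D$. Each $y_n$ lies in $B^{k_n}$, so $y_n=\lambda^{-n}b_n+\lambda r_ny_{n+1}$. Then $x_n=\lambda^ny_n$ solves the given equations. \qed

\section{Examples and the proof of Proposition D}

\subsection{Metabelian groups}
Whether a normal subgroup causes discontinuity depends on the action of $G$ on it, and not only on its isomorphism type.

\begin{example}
Let $k$ be $\Q$ or a finite field, and let $\Z=\langle t\rangle$ act by multiplication.

The group $G=k[t^{\pm1}]\rtimes\Z$ satisfies $\Epi(\mathbf{CCG},G)=\cEpi(\mathbf{CCG},G)$. To see this, let $D$ be Higman-complete in $G$. Its image in $\Z$ is Higman-complete in $\Z$, and is therefore trivial by Lemma \ref{chain}. So $D\le k[t^{\pm1}]$. The chain $(t-1)^nD$ is eventually constant, which forces $D=0$. This covers $\Q\wr\Z$ and the lamplighter groups, none of which satisfies the hypotheses of \cite{KMV}.

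In contrast, the normal subgroup $k(t)$ of $k(t)\rtimes\Z$ satisfies the chain condition, because the terms of each chain are subspaces of a finite-dimensional $k(t)$-vector space. By Proposition \ref{realize}, this group is the image of a locally compact group under a discontinuous homomorphism.
\end{example}

\subsection{Proof of Proposition D}
Let $\Gamma=\langle s,t\rangle\cong\Z^2$ and $\pi=s+t-1$. Let $\OO$ be the localization of $\Q\Gamma$ at the prime ideal $(\pi)$. It is a discrete valuation ring. We denote its field of fractions by $\K$. Its residue field is $\kappa=\Q(x)$, with $s\mapsto x$ and $t\mapsto1-x$. Put $V=\K/\OO$ and $V_n=\pi^{-n}\OO/\OO$. Tensor products without a subscript are taken over $\Q$ and carry the diagonal action of $\Gamma$.

\textit{Step 1: Alternating maps into free modules.}
The ring $\kappa\otimes\kappa$ is obtained from $\Q[x,y]$ by inverting all non-zero polynomials in $x$ and all non-zero polynomials in $y$. The elements $s$ and $t$ act as $xy$ and $(1-x)(1-y)$. This identifies $\Q[s,t]$ with the ring of symmetric polynomials, over which $\Q[x,y]$ is free of rank two. In particular $\kappa\otimes\kappa$ is torsion-free over $\Q\Gamma$.

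The element $\pi$ becomes the irreducible polynomial $2xy-x-y$. It divides no non-zero product $f(x)f(y)$, so these symmetric polynomials are units in $\OO$. Hence the localization of $\kappa\otimes\kappa$ at $(\pi)$ is a free $\OO$-module of rank two.

The module $(V\otimes V)/(V_n\otimes V_n)$ is the union of an ascending sequence of submodules with factors $\kappa\otimes\kappa$. It therefore embeds in its localization $W_n$, which is a free $\OO$-module of countably infinite rank. Let $\beta_n(u,v)\in W_n$ be the class of $u\otimes v-v\otimes u$. The map $\beta_n$ is $\Q$-bilinear, alternating and $\Gamma$-equivariant, and it vanishes on $V_n\times V_n$. If $u$ and $v$ are linearly independent over $\Q$ and do not both lie in $V_n$, then $\beta_n(u,v)\neq0$. Since $s$ acts on $\kappa$ as multiplication by $x$, this gives
\begin{equation}\label{nonzero}
\beta_n(u,su)\ne0\qquad\text{for all }u\in V\setminus V_n.
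\end{equation}

\textit{Step 2: The group.}
Let $Z=\bigoplus_{i,n\in\N}W_{i,n}$, where $W_{i,n}$ is a copy of $W_n$. Choose an $\OO$-basis $(z_i)_{i\in\N}$ of $Z$. For each pair $(i,n)$ take a copy $\K_{i,n}$ of $\K$, and attach it to $Z$ by identifying its submodule $\OO$ with $\OO z_i$. The result is a countable divisible $\OO$-module $\dd\supseteq Z$ with $\dd/Z=\bigoplus_{i,n}V$. Write $u_{i,n}\in V$ for the components of the class of $u\in\dd$, and define
\[
[u,v]=\big(\beta_n(u_{i,n},v_{i,n})\big)_{i,n}\in Z.
\]
The product $u\cdot v=u+v+\frac12[u,v]$ turns $\dd$ into a torsion-free nilpotent group $D$ with centre $Z$, whose commutator map is this bracket. The group $G=D\rtimes\Gamma$ is countable, torsion-free and soluble.

\textit{Step 3: No non-trivial abelian normal subgroup $A$ is Higman-complete in $G$.}
If $1\neq\gamma\in\Gamma$, then $(\gamma-1)^2Z\ne0$. Hence $A\le D$. So $A$ is a $\Z\Gamma$-submodule of $\dd$, and it meets the centre $Z$ non-trivially.

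Suppose that $A$ satisfies the chain condition. Then some $A'=\pi^jA$ satisfies $\pi A'=A'$, and $A'\cap Z\neq0$. Choose $0\ne a_0\in A'\cap Z$ and $a_m\in A'$ with $\pi a_{m+1}=a_m$. As $Z$ is free over $\OO$, some $a_m$ lies outside $Z$. It has a non-zero component at some $(i,n)$. The $(i,n)$-component of $u=a_{m+n}$ then lies outside $V_n$. By \eqref{nonzero} we get $[u,su]\neq0$, although $A$ is abelian. The claim follows from Lemma \ref{chain}.

\textit{Step 4: Images of polynomial maps.}
A polynomial map $f\colon D^k\to D^l$ has the form
\[
f(y)=c+ry+q(y).
\]
Here $r$ is a matrix over $\Z\Gamma$. Each coordinate of $q(y)$ is a rational linear combination of brackets whose entries are constants or $\Gamma$-translates of coordinates of $y$. We call $r$ the linear part of $f$. The linear part of a composite is the product of the linear parts.

We claim that the image of $f$ is invariant under translation by every
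\[
w\in Z^l\cap r(\K\otimes_\OO Z)^k.
\]
Write $w=r\pi^{-m}\zeta$ with $\zeta\in Z^k$, and let $y\in D^k$. Choose $n\ge m$ so large that all components with second index $n$ vanish, both for the coordinates of $y$ and for the constants in $q$. There is an $\OO$-linear map $\K\otimes_\OO Z\to\dd$ which is the identity on $Z$ and sends $\K z_i$ to $\K_{i,n}$. Let $\eta\in\dd^k$ be the image of $\pi^{-m}\zeta$. Then $r\eta=w$. The non-zero components of the coordinates of $\eta$ have second index $n$ and lie in $V_n$. So $q(y+\eta)=q(y)$, and $f(y+\eta)=f(y)+w$. This proves the claim.

\textit{Step 5: $D$ is Higman-complete in $G$.}
Let $f_n\colon D^{k_{n+1}}\to D^{k_n}$ be polynomial maps. For $m>n$ put $f_{n,m}=f_n\circ\dots\circ f_{m-1}$. Let $r_{n,m}$ be its linear part and let $I_{n,m}$ be its image.

For fixed $n$, the subspaces $S_{n,m}=r_{n,m}\K^{k_m}$ decrease with $m$, so they are eventually constant. Modulo $Z$, the set $I_{n,m}$ is a coset of $r_{n,m}(\dd/Z)^{k_m}$. This subgroup depends only on $S_{n,m}$, because $\dd/Z$ is a divisible $\OO$-module. Thus, for every $n$, the decreasing sets $I_{n,m}$ are eventually constant modulo $Z$.

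Fix $n$. Choose $l>n$ such that $S_{n,m}=S_{n,l}$ for all $m\ge l$. Then choose $l'>l$ such that $I_{l,m}$ is constant modulo $Z$ for $m\ge l'$. Let $m\geq l'$ and $y\in I_{l,l'}$. Write $y=y'+\zeta$ with $y'\in I_{l,m}$ and $\zeta\in Z^{k_l}$. Then
\[
f_{n,l}(y)=f_{n,l}(y')+r_{n,l}\zeta.
\]
The first summand lies in $I_{n,m}$. The second lies in $Z^{k_n}\cap r_{n,m}(\K\otimes_\OO Z)^{k_m}$, because $S_{n,m}=S_{n,l}$. By Step 4 we get $f_{n,l}(y)\in I_{n,m}$. Hence $I_{n,m}=I_{n,l'}$ for all $m\ge l'$.

Let $I_n$ denote this non-empty stable image. We have $f_n(I_{n+1})=I_n$ for all $n$, so the equations $x_n=f_n(x_{n+1})$ can be solved successively.

By Step 5 and Theorem A there is a discontinuous epimorphism from a Polish group onto $G$. By Step 3, Lemma \ref{chain} and Theorem C, every epimorphism from a locally compact group onto $G$ is continuous. \qed

\end{document}
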